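\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Log}{Log}

\title[Del Pezzo identities from the rulings of a quadric]
{The hyperlogarithmic identities of del Pezzo surfaces from the two rulings of a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castravet and Pirio showed that the conic fibrations of a del Pezzo surface of degree $d\leq 6$ satisfy an essentially unique identity between antisymmetric hyperlogarithms of weight $7-d$. We give a short proof which uses neither the Weyl group nor the lists of lines and conics. Each term of the identity splits into pieces indexed by birational morphisms to $\PP^1\times\PP^1$, and exchanging the two factors cancels these pieces in pairs. The signs in the identity are given by a determinant in the Picard lattice.
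\end{abstract}

\maketitle

\section{Introduction}

\subsection{The identities of Cauchy and Abel}
The equation $\Log x+\Log y-\Log (xy)=0$ has a well-known counterpart in weight two. If $R$ is Rogers' dilogarithm, normalized by $R(1)=0$, then for $0<x<y<1$,
\begin{equation}\label{Eq:Abel}
R(x)-R(y)-R\Big(\frac xy\Big)-R\Big(\frac{1-y}{1-x}\Big)+R\Big(\frac{x(1-y)}{y(1-x)}\Big)=0 .
\end{equation}
The arguments in these two equations are the conic fibrations of the del Pezzo surfaces of degrees $6$ and $5$. Castravet and Pirio \cite{CP} proved that the pattern continues down to degree $1$. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Hyperlogarithms}\label{SS:hyperlog}
Let $\Sigma\subset\PP^1$ consist of the distinct points $\sigma^0=\infty,\sigma^1,\dots,\sigma^m$, and put $\omega^k=dz/(z-\sigma^k)$ for $k=1,\dots,m$. The \emph{hyperlogarithm} attached to a word $\omega_1\cdots\omega_w$ in these forms is defined by the recursion
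\[
L_\emptyset=1,\qquad dL_{\omega_1\cdots\omega_w}=L_{\omega_2\cdots\omega_w}\,\omega_1 .
\]
Near a point of $\PP^1\setminus\Sigma$, any choice of the constants of integration is called a \emph{branch}. The branch is \emph{based} at that point if the functions attached to nonempty words all vanish there. The \emph{antisymmetric hyperlogarithm} of $\Sigma$ is
\[
AI_\Sigma=\frac1{m!}\sum_{\nu\in\mathfrak S_m}(-1)^\nu L_{\omega^{\nu(1)}\cdots\,\omega^{\nu(m)}} .
\]

\subsection{Main result}\label{SS:main}
Let $X$ be the del Pezzo surface obtained by blowing up $r$ points in general position in the complex projective plane, with $3\leq r\leq 8$. Write $K$ for its canonical class and put $m=r-2$. \emph{Lines} and \emph{smooth conics} are the smooth rational curves on $X$ of degrees $1$ and $2$ with respect to $-K$. A \emph{conic fibration} is a morphism $X\to\PP^1$ with smooth conics as general fibers. Up to ${\rm PGL}_2$, it is determined by the class of a fiber in $\Pic(X)$, called a \emph{conic class}. The set $\cL$ of lines and the set $\cK$ of conic classes are finite. Let $Y\subset X$ be the complement of the lines.

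The fibration $\phi_c$ of class $c\in\cK$ has $m+1$ singular fibers, each the sum of two lines meeting at one point. We choose the coordinate on $\PP^1$ so that they lie over points $\sigma_c^0=\infty,\sigma_c^1,\dots,\sigma_c^m$. We write $F_c^k$ for the fiber over $\sigma_c^k$, and $AI_c$ for the antisymmetric hyperlogarithm of these $m+1$ points.

\begin{thm}[{\cite[Theorem 1.1]{CP}}]\label{Thm:main}
There is a family of signs $(\epsilon_c)\in\{\pm1\}^{\cK}$, unique up to a global sign, such that near every point $p\in Y$ one has, for suitable branches,
\[
\sum_{c\in\cK}\epsilon_c\,AI_c(\phi_c)=0 .\tag{${\bf HLog}^{r-2}$}
\]
\end{thm}

The proof gives more precise information.
\begin{itemize}
\item One can take the branches based at the points $\phi_c(p)$.
\item If $\sum\lambda_c\,AI_c(\phi_c)=0$ near some point, for some branches and some $\lambda_c\in\CC$, then $(\lambda_c)$ is a multiple of $(\epsilon_c)$.
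\item The signs have a closed formula. Orient the lattice $\Pic(X)$. Given $c$, choose any conic class $c'$ such that $(\phi_c,\phi_{c'})\colon X\to\PP^1\times\PP^1$ is birational, and let $e_k$ be the component of $F_c^k$ contracted by this morphism. Then
\begin{equation}\label{Eq:sign}
\epsilon_c=\det(c,c',e_0,\dots,e_m).
\end{equation}
The identity comes from the fact that this determinant is antisymmetric in $c$ and $c'$.
\end{itemize}

\subsection{Earlier proofs}
Pirio \cite{P1} proved the theorem for $r\leq7$ by decomposing $\wedge^m\CC^{\cL}$, with a computer, under the Weyl group $W$ of $X$. For $r=5$, he later recovered the identity from one on a quotient of the spinor tenfold \cite{P2}. The only earlier proof we know that covers all $r$ is that of \cite{CP}. There the signs are transported by $W$ from one conic class to the others. That argument uses the transitivity of $W$ on conic classes and on $m$-tuples of disjoint lines, generators for the stabilizer of a conic class, and a case-by-case verification on the lists of lines and conic classes.

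None of these inputs is needed here. In their place we use one fact about ruled surfaces: an elementary transformation changes the parity of a Hirzebruch surface. Existence then takes two short computations (\S\ref{SS:existence}).

We keep two ideas of \cite[\S3]{CP}. The first is the passage to $\wedge^m\CC^{\cL}$ by residues. The second is that a monomial occurs in only two terms, which reduces uniqueness to the connectedness of a graph. We prove this connectedness directly, by the classical argument for Noether's inequality (see \cite[Chap.~7]{D}). What is new is formula \eqref{Eq:sign} and the splitting in Lemma~\ref{Lem:split}.

\subsection{Structure of the paper}
Section~\ref{S:prelim} turns the theorem into linear algebra and recalls the geometry we need. Section~\ref{S:proof} contains the proof. In Section~\ref{S:explicit} we illustrate \eqref{Eq:sign} on Abel's identity.

\section{Preliminaries}\label{S:prelim}

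\subsection{Hyperlogarithms and residues}
Let $\CC^{\cL}$ be the vector space with basis $\cL$. For $v_0,\dots,v_m$ in it, put
\begin{equation}\label{Eq:bracket}
[v_0,\dots,v_m]=(v_1-v_0)\wedge\dots\wedge(v_m-v_0)
=\sum_{j=0}^m(-1)^j\,v_0\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_m .
\end{equation}
This expression is alternating in $v_0,\dots,v_m$. We regard $\wedge^m\CC^{\cL}$ as a space of tensors, through antisymmetrization with the factor $1/m!$.

Let $\cH$ be the span of the forms $d\Log(\phi_c-\sigma_c^k)$, for $c\in\cK$ and $1\leq k\leq m$. They are holomorphic on $Y$, and their residues along the lines define a linear map $\cH\to\CC^{\cL}$. A form in its kernel is holomorphic on the rational surface $X$, hence zero. So we may view $\cH$ as a subspace of $\CC^{\cL}$. The form $d\Log(\phi_c-\sigma_c^k)$ becomes $F_c^k-F_c^0$, and the wedge product of these forms for $k=1,\dots,m$ becomes
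\[
\eta_c=[F_c^0,\dots,F_c^m] .
\]
The next statement is a standard property of iterated integrals (see \cite{Ch} and \cite[\S2.1]{CP}). We include a proof.

\begin{prop}\label{Prop:symbol}
For $(\lambda_c)\in\CC^{\cK}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sum\lambda_c\,\eta_c=0$;
\item[(ii)] $\sum\lambda_c\,AI_c(\phi_c)=0$ near every $p\in Y$, for the branches based at the points $\phi_c(p)$;
\item[(iii)] $\sum\lambda_c\,AI_c(\phi_c)=0$ near some $p\in Y$, for some choice of branches.
\end{enumerate}
\end{prop}

\begin{proof}
Iterated integration along a short path from $p$ to a nearby point $q$ is a linear form on $\cH^{\otimes m}$. Its value on $\eta_c$ is $AI_c(\phi_c(q))$, for the based branch. Hence (i) implies (ii), which implies (iii).

Assume (iii). For each line $\ell$, choose a loop in $Y$ based at $p$ which turns once around $\ell$ and around no other line. Let $M_\ell$ be analytic continuation along it, and put $\Delta_\ell=(M_\ell-1)/2\pi i$. For any branch of a hyperlogarithm pulled back by some $\phi_c$, we claim that
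\[
\Delta_{\ell_1}\cdots\Delta_{\ell_w}L_{\omega_1\cdots\omega_w}=\prod_{k=1}^w\Res_{\ell_k}\omega_k .
\]
Indeed, the $\Delta_\ell$ commute with $d$ and with multiplication by $\omega_1$. By induction, $\Delta_{\ell_2}\cdots\Delta_{\ell_w}L_{\omega_1\cdots\omega_w}$ is therefore a primitive of $(\prod_{k\geq2}\Res_{\ell_k}\omega_k)\,\omega_1$, and applying $\Delta_{\ell_1}$ gives the claim. Thus $\Delta_{\ell_1}\cdots\Delta_{\ell_m}$ sends $\sum\lambda_cAI_c(\phi_c)$ to the coefficient of $\ell_1\otimes\dots\otimes\ell_m$ in $\sum\lambda_c\eta_c$. All these coefficients vanish, which is (i).
\end{proof}

\subsection{Del Pezzo surfaces and quadrics}\label{SS:dP}
Besides the description of the singular fibers in \S\ref{SS:main}, we use the following classical facts. See \cite[Chap.~8]{D} for del Pezzo surfaces, and \cite[V.2 and V.5]{H} for ruled surfaces and birational morphisms.

\begin{enumerate}
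\item[(a)] The lattice $\Pic(X)$ has rank $m+3$. The irreducible curves of negative self-intersection on $X$ are the lines, which have self-intersection $-1$. Conic classes are nef, and two of them have intersection number $0$ only if they are equal.
\smallskip

\item[(b)] Call $c,c'\in\cK$ \emph{partners}, and write $c\sim c'$, if $(\phi_c,\phi_{c'})\colon X\to\PP^1\times\PP^1$ is birational, that is, if $c\cdot c'=1$. By (a), this morphism is then the blow-up of $m+1$ distinct points. Its exceptional curves $e_0,\dots,e_m$ are the \emph{exceptional lines} of the pair. They are disjoint and contracted by $\phi_c$, so each singular fiber of $\phi_c$ contains exactly one of them, and likewise for $\phi_{c'}$. The classes $c,c',e_0,\dots,e_m$ form a basis of $\Pic(X)$. Their only nonzero products are $c\cdot c'=1$ and $e_k^2=-1$, and
\begin{equation}\label{Eq:K}
-K=2c+2c'-e_0-\dots-e_m .
\end{equation}

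\item[(c)] Contracting one component in each singular fiber of $\phi_c$ gives a $\PP^1$-bundle over $\PP^1$, that is, a Hirzebruch surface $\FF_n$. By (a) we have $n\in\{0,1\}$. Contracting the other component in one fiber instead is an elementary transformation, and it changes the parity of $n$. (It changes the self-intersection of a section by $\pm1$, and all sections of $\FF_n$ have self-intersection congruent to $n$ modulo $2$.)
\end{enumerate}

\section{The identity ${\bf HLog}^{r-2}$}\label{S:proof}

Fix one of the two isomorphisms $\det\colon\wedge^{m+3}\Pic(X)\to\ZZ$. In a determinant or an intersection product, a line stands for its class. In a bracket or a wedge product, it stands for a basis vector of $\CC^{\cL}$.

By Proposition~\ref{Prop:symbol}, Theorem~\ref{Thm:main} and its three complements follow from the next statement, which contains \cite[Theorem 3.1]{CP}.

\begin{thm}\label{Thm:algebraic}
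{\rm 1.} Every $c\in\cK$ has a partner $c'$, the sign $\epsilon_c$ in \eqref{Eq:sign} does not depend on $c'$, and $\sum_{c}\epsilon_c\eta_c=0$.

\noindent{\rm 2.} If $\sum_c\lambda_c\,\epsilon_c\eta_c=0$ with $\lambda_c\in\CC$, then $\lambda_c$ does not depend on $c$.
\end{thm}

\subsection{Proof of the first part}\label{SS:existence}
For partners $c\sim c'$ with exceptional lines $e_0,\dots,e_m$, put
\[
T(c,c')=\det(c,c',e_0,\dots,e_m)\,[e_0,\dots,e_m]\ \in\ \wedge^m\CC^{\cL}.
\]
Both factors are alternating in the $e_k$, so their numbering does not matter. Clearly
\begin{equation}\label{Eq:anti}
T(c',c)=-T(c,c').
\end{equation}

\begin{lem}\label{Lem:split}
Every $c\in\cK$ has $2^m$ partners. They all give the same sign $\epsilon_c$ in \eqref{Eq:sign}, and
\[
\epsilon_c\,\eta_c=\sum_{c'\sim c}T(c,c').
\]
\end{lem}

\begin{proof}
Let $E$ be the set of tuples $e=(e_0,\dots,e_m)$, with $e_k$ a component of $F_c^k$, whose contraction gives $\FF_0=\PP^1\times\PP^1$. The second ruling of this quadric is a partner of $c$, and by (b) this defines a bijection between $E$ and the set of partners. By (c), switching one entry of a tuple exchanges $E$ and its complement. So $E$ has $2^m$ elements, and any two of them differ in an even number of entries.

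By \eqref{Eq:K}, the sign given by $e\in E$ is
\[
\det(c,c',e_0,\dots,e_m)=-\tfrac12\det(c,K,e_0,\dots,e_m).
\]
Switching an entry replaces the class $e_k$ by $c-e_k$, which changes the sign of the right-hand side. Hence this quantity takes a single value $\epsilon_c$ on $E$.

Finally, fix $j$. Every choice of components $(e_k)_{k\neq j}$ extends to exactly one element of $E$. So \eqref{Eq:bracket} gives
\[
\sum_{e\in E}[e_0,\dots,e_m]
=\sum_{j=0}^m(-1)^j\sum_{e\in E}\ \bigwedge_{k\neq j}e_k
=\sum_{j=0}^m(-1)^j\bigwedge_{k\neq j}F_c^k=\eta_c .
\]
Multiplying by $\epsilon_c$ proves the lemma.
\end{proof}

By the lemma, $\sum_c\epsilon_c\eta_c$ is the sum of the $T(c,c')$ over all ordered pairs of partners. It vanishes by \eqref{Eq:anti}.\qed

\subsection{Proof of the second part}\label{SS:uniqueness}
Let $c\sim c'$ have exceptional lines $e_0,\dots,e_m$, and let $t$ be any conic class. The integers $a=t\cdot c$, $b=t\cdot c'$ and $\mu_k=t\cdot e_k$ are nonnegative, and $t=bc+ac'-\sum\mu_ke_k$. The equations $t^2=0$ and $-K\cdot t=2$ read
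\begin{equation}\label{Eq:Noether}
\sum_k\mu_k^2=2ab,\qquad \sum_k\mu_k=2a+2b-2 .
\end{equation}

\emph{Partners have the same coefficient.} Number the exceptional lines so that $e_k\subset F_c^k$. Then $e_1\wedge\dots\wedge e_m$ has coefficient $1$ in $\eta_c$. If this monomial occurs in $\eta_t$, then $e_1,\dots,e_m$ lie in fibers of $\phi_t$, so $\mu_1=\dots=\mu_m=0$. Also $\mu_0\leq a$ and $\mu_0\leq b$, since $c-e_0$ and $c'-e_0$ are effective. Hence $2ab=\mu_0^2\leq ab$, so $ab=0$, and $t$ is $c$ or $c'$ by (a). Now the first part gives $\sum_t(\lambda_t-\lambda_{c'})\epsilon_t\eta_t=0$. Taking the coefficient of our monomial, we get $\lambda_c=\lambda_{c'}$.

\smallskip
\emph{All coefficients are equal.} Fix $s,t\in\cK$. There are pairs of partners $c\sim c'$ with $\lambda_c=\lambda_{c'}=\lambda_s$, because $s$ has a partner. Choose one for which $a+b$ is minimal. After exchanging $c$ and $c'$ if necessary and renumbering the $e_k$, we may assume that $a\leq b$ and $\mu_0\geq\mu_1\geq\dots\geq\mu_m$.

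Switching both $e_0$ and $e_1$ in their fibers of $\phi_c$ gives another partner $c''$ of $c$, by (c). Formula \eqref{Eq:K} shows that $c''=c+c'-e_0-e_1$. Since $\lambda_{c''}=\lambda_c$, minimality gives $t\cdot c''\geq b$, that is, $\mu_0+\mu_1\leq a$. Together with \eqref{Eq:Noether}, this yields
\begin{align*}
2ab=\sum_k\mu_k^2&\leq\mu_0(\mu_0-\mu_1)+\mu_1\sum_k\mu_k\\
&\leq a(a-2\mu_1)+\mu_1(2a+2b-2)=a^2+2\mu_1(b-1).
\end{align*}
If $a\geq1$, then $2\mu_1\leq a\leq b$ bounds the last expression by $ab+a(b-1)<2ab$, a contradiction. So $a=0$. This means that $t=c$, and therefore $\lambda_t=\lambda_s$.\qed

\smallskip
This completes the proofs of Theorems~\ref{Thm:algebraic} and~\ref{Thm:main}.

\subsection{Two interpretations}
The equivariance used in \cite{CP} to define the signs can be read off from our formulas. An element $w$ of the Weyl group permutes lines and conic classes and preserves intersection numbers. Its determinant on $\Pic(X)$ is its signature $(-1)^w$. Hence $w\cdot T(c,c')=(-1)^w\,T(wc,wc')$, and Lemma~\ref{Lem:split} gives $w\cdot(\epsilon_c\eta_c)=(-1)^w\epsilon_{wc}\eta_{wc}$. Up to a global sign, the $\epsilon_c\eta_c$ are thus the elements $\tau_c$ of \cite{CP}.

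The proof also has a polyhedral picture. The lines are the vertices of a Gosset polytope, and the conic classes correspond to its cross-polytope facets (see \cite{L}). The exceptional lines of two partners span the simplex along which their facets meet, and \eqref{Eq:bracket} is the boundary of this simplex. Equation \eqref{Eq:anti} reflects the fact that the two facets induce opposite orientations on it.

\section{The signs of ${\bf HLog}^2$ in explicit form}\label{S:explicit}

Take $r=4$, and view $X$ as the blow-up of $\PP^1\times\PP^1$ at the points $(x,y)=(\infty,\infty)$, $(0,0)$ and $(1,1)$, with exceptional lines $e_0,e_1,e_2$. Let $c$ and $c'$ be the classes of the fibrations $x$ and $y$, and orient $\Pic(X)$ by $\det(c,c',e_0,e_1,e_2)=1$. The five conic fibrations are the arguments in \eqref{Eq:Abel}. All have singular values $(\sigma^0,\sigma^1,\sigma^2)=(\infty,0,1)$, and $-R$ is a branch of the corresponding antisymmetric hyperlogarithm. Formula \eqref{Eq:sign} gives the following table.
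\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|}
\hline
\text{Fibration}&\text{Class}&\text{Partner}&\text{Exceptional lines over }\infty,0,1&\text{Sign}\\
\hline\hline
x&c&c'&e_0,\ \ e_1,\ \ e_2&+\\
y&c'&c&e_0,\ \ e_1,\ \ e_2&-\\
\frac xy&c+c'-e_0-e_1&c&c-e_0,\ \ c-e_1,\ \ e_2&-\\
\frac{1-y}{1-x}&c+c'-e_0-e_2&c&c-e_2,\ \ c-e_0,\ \ e_1&-\\
\frac{x(1-y)}{y(1-x)}&c+c'-e_1-e_2&c&c-e_2,\ \ c-e_1,\ \ e_0&+\\
\hline
\end{array}
\]
The last column reproduces the signs of Abel's identity \eqref{Eq:Abel}.

\end{document}
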